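\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}
\newtheorem*{Old}{Theorem A}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Prob}{Problem}

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\s{\sigma}
\def\A{\mathrm A}\def\B{\mathrm B}\def\C{\mathrm C}
\def\F{\mathrm F}\def\G{\mathrm G}
\def\fv{\mathfrak v}\def\fm{\mathfrak m}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fq{\mathfrak q}
\def\Z{\mathbb Z}\def\FF{\mathbb F_2}
\def\Sp{\operatorname{Sp}}\def\SL{\operatorname{SL}}
\def\sgn{\operatorname{sgn}}
\def\item@{\par\smallskip$\bullet$\ }

\title[Relative commutator subgroups over arbitrary rings]
{Relative commutator subgroups in Chevalley groups\\
over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be a reduced irreducible root system of rank $\ge2$ and $R$ any
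commutative ring. We find generators of the mixed commutator of two relative
elementary subgroups of $E(\Phi,R)$ whose levels are arbitrary admissible
pairs. In type $\C_2$ we also treat the more general levels called radices.
In types $\C_2$ and $\G_2$ the earlier results needed assumptions that exclude
even $R=\Z$; our theorems cover any two normal subgroups generated by upper
unitriangular elements. We further show that the formula
$[E(\Phi,I),E(\Phi,J)]=[E(\Phi,R,I),E(\Phi,R,J)]$ holds over all rings if and
only if $\Phi\ne\C_2$. For $\Phi=\C_2$ we compute the quotient of the two sides.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\Phi$ is a reduced irreducible root system of rank $\ge2$, $R$ is a
commutative ring with $1$, and $E=E(\Phi,R)$ is the elementary subgroup of the
simply connected Chevalley group. It is generated by the root elements
$x_\a(\xi)$. We put
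$$ z_\a(\xi,\eta)=x_{-\a}(\eta)x_\a(\xi)x_{-\a}(-\eta),\qquad
y_\a(\xi,\zeta)=[x_\a(\xi),x_{-\a}(\zeta)]. $$
For an ideal $I$, the elements $x_\a(\xi)$, $\xi\in I$, generate a subgroup
$E(I)$, whose normal closure in $E$ is denoted by $E(R,I)$.

Hazrat, Vavilov and Zhang \cite{HVZ} found three families of elements that
generate $[E(R,I),E(R,J)]$. Vavilov and Zhang \cite{VZ1,VZ2} removed one family
and shortened another, with the following outcome.

\begin{Old}
For $\Phi=\C_2,\G_2$ suppose that $\FF$ is not a residue field of $R$. For
$\Phi=\C_l$, $l\ge2$, suppose that $t\in t^2R+2tR$ for all $t\in R$. Fix a long
root $\d$. Then for any ideals $I,J$ the group $[E(R,I),E(R,J)]$ is generated by
the elements $z_\a(\xi\zeta,\eta)$ and $y_\d(\xi,\zeta)$, where $\a\in\Phi$,
$\xi\in I$, $\zeta\in J$, $\eta\in R$. It coincides with $[E(I),E(J)]$.
\end{Old}

These assumptions fail for $R=\Z$. Moreover, when $\Phi$ is not simply laced,
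ideals do not account for all relative subgroups. Problems 1 and 2 of \cite{HVZ}
ask for generators when the levels are admissible pairs and, in rank $2$,
radices. For $\C_l$, $l\ge3$, the case of admissible pairs over any ring follows
from the work of Vavilov and Zhang on unitary groups \cite{VZ3}. Here we treat
all root systems and all rings.

Let $p\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots.
Following Abe \cite{Abe69,Abe89}, a pair $\s=(A,B)$ is {\it admissible\/} if $A$
is an ideal, $B\le A$ is an additive subgroup containing $pA$ and $a^pR$ for all
$a\in A$, and $B$ is an ideal. For $\Phi=\C_l$, $l\ge2$, the last condition is
weakened to $t^2B\subseteq B$, $t\in R$. An ideal $I$ is identified with $(I,I)$.
Put $\s_\a=A$ for short $\a$ and $\s_\a=B$ for long $\a$. The root elements
$x_\a(\xi)$, $\xi\in\s_\a$, are said to have level $\s$. They generate a subgroup
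$E(\s)$ with normal closure $E(R,\s)$. A subgroup $H$ {\it has level\/} $\s$ if
$$ E^0(R,\s):=[E(R,\s),E]\ \le\ H\ \le\ E(R,\s). $$
The two ends coincide unless $\Phi=\C_2,\G_2$ and $R$ has a residue field $\FF$.

For $\s=(A,B)$ and $\tau=(C,D)$ define $\s\circ\tau=(P,Q)$ by
$$ P=\begin{cases}AD+BC,&\Phi=\B_l,\ l\ge2,\\ AC&\text{otherwise,}\end{cases}
\qquad
Q=\begin{cases}2AC+A^\square D+BC^\square,&\Phi=\C_l,\ l\ge2,\\
BD+pAC&\text{otherwise.}\end{cases} $$
Here $AD$ and $A^\square D$ are the additive spans of the products $ad$ and
$a^2d$, and the first line applies in both formulas when $\Phi=\B_2=\C_2$.
Let $\fv$ be the ideal generated by all $t^2-t$, $t\in R$. Call all roots of
$\C_2$ and the short roots of $\G_2$ {\it exceptional\/}.

\begin{The}\label{T1}
Let $\s=(A,B)$ and $\tau=(C,D)$ be admissible pairs, let
$\rho=\s\circ\tau=(P,Q)$, and let $H,K$ be subgroups of levels $\s,\tau$. Then
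$[H,K]$ is generated as a group by the elements
\item@ $z_\a(\xi,\eta)$, where $\a\in\Phi$, $\xi\in\rho_\a$, $\eta\in R$, and
$\xi\in\fv$ if $\a$ is exceptional,
\item@ $x_\a(\xi)x_\b(\xi)$, where $\a,\b$ are exceptional and $\xi\in Q$,
\item@ $y_\a(\xi,\zeta)$, where $\xi\in\s_\a$, $\zeta\in\tau_\a$, for one fixed
root $\a$ of each length.
\par\smallskip\noindent
The first two families generate $E^0(R,\rho)$, and the third is central in
$E/E^0(R,\rho)$. If $A=BR$ or $C=DR$, a long root suffices in the third family.
\end{The}

The last assertion of Theorem A does not always survive. For $\Phi=\C_2$ let
$\Lambda\le P\oplus Q$ be the additive subgroup generated by
$$ (ad,a^2d),\quad (bc,bc^2),\quad (0,2ac),\qquad
a\in A,\ b\in B,\ c\in C,\ d\in D. $$

\begin{The}\label{T2}
Let $\s,\tau$ be admissible pairs. If $\Phi\ne\C_2$, then
$$ [E(\s),E(\tau)]=[E(R,\s),E(R,\tau)]. $$
If $\Phi=\C_2$, the left hand side is normal in the right hand side, and the
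quotient is isomorphic to the elementary abelian $2$-group
$$ \Delta(\s,\tau)=\{(\xi,\zeta)\in P\oplus Q\mid \xi+\zeta\in\fv\}/\Lambda. $$
This group vanishes if $A+C+\fv=R$. It has order $2$ if $R=\Z[i]$ and
$\s=\tau=(1+i)R$.
\end{The}

Costa and Keller \cite{CK1,CK2} described the normal structure of the groups of
types $\C_2$ and $\G_2$, and found that $\Sp(4,R)$ requires further levels, which
they called radices. We borrow the word, but give our own definition and do not
use their results. For $\Phi=\C_2$, a {\it radix\/} is a pair $\s=(A,B)$, where
$A$ is an ideal and $B\le A$ is an additive subgroup such that
$$ t^2B\subseteq B,\qquad (a^2+2a)R\subseteq B\qquad(t\in R,\ a\in A). $$
Every admissible pair is a radix, while $(2\Z,8\Z)$ is a radix that is not
admissible. For a short root $\g$ with adjacent long roots $\d,\d'$ put
$\pi_\g(a)=x_\d(2a)x_\g(a)x_{\d'}(2a)$. Let $E(R,\s)$ be the normal closure of all
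$x_\d(b)$ and $\pi_\g(a)$, where $\d$ is long, $\g$ is short, $b\in B$, $a\in A$.
For admissible pairs this agrees with the previous definition. The group
$E^0(R,\s)$ and subgroups of level $\s$ are defined as above. Writing
$A_0=A\cap\fv$, and so on, we attach to $\s$ two admissible pairs
$$ \s^-=(BR+\fv A,\ B),\qquad \s^+=(A_0,\ B_0+2A_0). $$

\begin{The}\label{T3}
Let $\Phi=\C_2$, and let $H,K$ be subgroups whose levels are radices $\s=(A,B)$,
$\tau=(C,D)$. Let $P=AD+BC+2AC$, and let $Q$ be the additive span of $2A_0C_0$
and of all $(a^2+2a)d$ and $b(c^2+2c)$, where $a\in A$, $b\in B$, $c\in C$,
$d\in D$. Then $\rho=(P,Q)$ is a radix, and $[H,K]$ is generated as a group by
\item@ the first two families of Theorem~\ref{T1}, with $\rho^-$ in place
of $\rho$,
\item@ $[x_\b(\eta),\pi_\g(\xi)]$, where $\b\in\Phi$, $\g$ is short, $\xi\in P_0$,
$\eta\in R$,
\item@ $y_\a(\xi,\zeta)$, where $\xi\in\s^+_\a$, $\zeta\in\tau^+_\a$, for one fixed
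root $\a$ of each length.
\par\smallskip\noindent
The first two items generate $E^0(R,\rho)$, and the third is central in
$E/E^0(R,\rho)$.
\end{The}

No other levels arise from unipotent elements in these two types. Let $U$ be the
subgroup generated by the positive root subgroups.

\begin{The}\label{T4}
Let $H$ be the normal closure in $E$ of any subset of $U$. If $\Phi=\G_2$, then
$H$ has level $\s$ for some admissible pair $\s$. If $\Phi=\C_2$, then $H$ has
level $\s$ for some radix $\s$.
\end{The}

Theorem~\ref{T1} solves Problem 1 of \cite{HVZ}. Theorems \ref{T1}, \ref{T3} and
\ref{T4} solve Problem 2, when elementary subgroups are understood as normal
closures of subsets of $U$, or as commutators of these with $E$.

Several ingredients have precedents. The level $2IJ+I^\square J+IJ^\square$, and
the conjugation argument in Lemma~\ref{level}, appear in \cite{HVZ0,HVZ}.
The centrality of the elements $y_\a$ and the comparison of long and short roots
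are due to Vavilov and Zhang \cite{VZ2,VZ3} in their settings; we have to prove
them modulo a smaller subgroup. Step 2 of \S\,3 adapts an argument of Stepanov
\cite{Step}. The group $\mathcal G$ in \S\,4 is a variant of Bak's congruence
subgroup of a form ideal, see \cite{BV}.

In \S\,1 we fix notation, and in \S\,2 we compute levels. Theorem~\ref{T1} is
proved in \S\,3. In \S\,4 we prove Theorem~\ref{T2} and find the exact range of
validity of the generating set of \cite{HVZ}. Radices are studied in \S\,5, and
\S\,6 contains concluding remarks.

\section{Preliminary facts}

\subsection{Commutators}
We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. ``Central modulo $N$'' means
central in $E/N$. If $H,K\unlhd E$ and $[H,K]$ is central modulo $N$, then modulo
$N$ the commutator is a bimultiplicative pairing on $H\times K$, and for $g\in E$
\begin{equation}\label{pair}
[{}^gh,k]\equiv[h,{}^{g^{-1}}k],\qquad [[g,h],k]\equiv[h,[g^{-1},k]].
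\end{equation}

\subsection{Root elements}
Put $X_\a(A)=\{x_\a(\xi)\mid\xi\in A\}$, $X_\a=X_\a(R)$ and
$L_\a=\langle X_\a,X_{-\a}\rangle$. We use the following standard facts, see
\cite{Steinberg}.

\smallskip
(F1) There is $w_\b\in L_\b$ with ${}^{w_\b}x_\a(\xi)=x_{s_\b\a}(\pm\xi)$ for all
$\a,\xi$. Thus $x_\a(\xi)$ is conjugate to $x_{\a'}(\pm\xi)$ whenever $|\a|=|\a'|$.

(F2) The group $E$ is generated by the $L_\a$ with $\a$ simple. For any root
$\a$ it is also generated by the $X_\b$, $\b\ne\pm\a$.

(F3) Every root $\a$ has the form $i\mu+\nu$, where $i>0$, the roots $\mu,\nu$ are
linearly independent, $|\nu|=|\a|$, and $x_\a(\pm t^i\xi)$ is a factor in the
Chevalley formula for $[x_\mu(t),x_\nu(\xi)]$.

\smallskip
If $\s$ is admissible, $\xi\in\s_\a$ and $\b\ne-\a$, then all factors in the
Chevalley formula for $[x_\a(\xi),x_\b(t)]$ have level $\s$. Sums and
intersections of pairs are taken componentwise. The next result is due to Stein
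and Abe \cite{Stein,Abe89}; see also \cite[Theorem 7]{HVZ}.

\begin{Lem}\label{STV}
For an admissible pair $\s$, the group $E(R,\s)$ is generated by the elements
$z_\a(\xi,\eta)$, where $\a\in\Phi$, $\xi\in\s_\a$, $\eta\in R$.
\end{Lem}

\subsection{Rank two}
We number the roots of $\C_2$ and $\G_2$ cyclically, modulo $8$ and $12$, so that
long roots get even numbers. We then write $x_i$, $X_i$, $L_i$, $y_i$, $\pi_i$.
Up to the symmetries $i\mapsto\pm i+2k$, the nontrivial commutators of
non-opposite root elements in $\C_2$ are
\begin{equation}\label{C2}
[x_0(\xi),x_3(\eta)]=x_1(\pm\xi\eta)x_2(\pm\xi\eta^2),\qquad
[x_1(\xi),x_3(\eta)]=x_2(\pm2\xi\eta).
\end{equation}
In $\G_2$ they are, for some integer $n$,
\begin{equation}\label{G2}
\begin{aligned}
{}[x_0(\xi),x_5(\eta)]&=x_1(\pm\xi\eta)x_2(n\xi^2\eta^3)x_3(\pm\xi\eta^2)
x_4(\pm\xi\eta^3),\\
[x_1(\xi),x_5(\eta)]&=x_2(\pm3\xi^2\eta)x_3(\pm2\xi\eta)x_4(\pm3\xi\eta^2),\\
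[x_1(\xi),x_3(\eta)]&=x_2(\pm3\xi\eta),\qquad
[x_0(\xi),x_4(\eta)]=x_2(\pm\xi\eta).
\end{aligned}
\end{equation}

\subsection{The sign}
The ring $R/\fv$ is Boolean; in particular $2\in\fv$.

\begin{Lem}\label{bool}
For an ideal $A$, the ideal $A\cap\fv$ is generated by all $a^2-a$, $a\in A$.
\end{Lem}
\begin{proof}
Calculate modulo the ideal generated by these elements. We have
$ta\equiv t^2a^2\equiv t^2a$, so that $\fv A\equiv0$. If $a\in A\cap\fv$, then
$a\equiv a^2\in\fv A$.
\end{proof}

There is a homomorphism $\sgn:E\to R/\fv$ that sends $x_\a(\xi)$ to $\xi$ if $\a$
is exceptional, and to $0$ otherwise. Indeed, for $R=\FF$ this assignment respects
additivity and the commutator formulas, which form a presentation of
$E(\Phi,\FF)$ by \cite[\S\,6]{Steinberg}. The general case follows, since the
homomorphisms $R\to\FF$ separate the elements of $R/\fv$.

\section{Levels of mixed commutators}

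For $N\unlhd E$ let $\lambda(N)=(\fa,\fb)$, where $\fa$ and $\fb$ consist of the
parameters of those short and long root elements, respectively, that are central
modulo $N$.

\begin{Lem}\label{extr}
Let $N\unlhd E$. If $\Phi=\C_2$ and $x_i(\xi)x_{i+1}(\zeta)$ is central modulo $N$,
then so are both factors. If $\Phi=\G_2$ and $u=x_i(\xi_i)\cdots x_j(\xi_j)$,
$0\le j-i\le5$, is central modulo $N$, then so are all factors. In both cases
$\lambda(N)$ is admissible.
\end{Lem}
\begin{proof}
Calculate in $E/N$. For $\C_2$ we may take $i=1$. Then $x_1(\xi)$ commutes with
$X_0,X_3,X_4$, because $x_2(\zeta)$ does. Commutation with $X_3$ shows that the
long root elements with parameters in $2\xi R$ are trivial. Hence $x_1(\xi)$
commutes with $X_7$ too. It centralises $L_0$ and $L_3$, and is central by (F2).

For $\G_2$ use induction on $j-i$. It suffices to show that one end factor is
central, and we may assume $j>i$.

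\item@ Suppose that one end is long. By symmetry $u=x_0(\xi_0)u'$ with
$u'\in X_1\cdots X_5$. Since $X_4$ commutes with $u'$, we get
$[x_0(\xi_0),x_4(1)]=e$. So $x_2(\xi_0)=e$ and $x_0(\xi_0)=e$.

\item@ Suppose that $(i,j)=(1,3)$. Commutation with $X_3$ and $X_1$ shows that the
long root elements with parameters in $3\xi_1R+3\xi_3R$ are trivial. Hence
$x_1(\xi_1)$ commutes with $X_{11}$, and $x_2(\xi_2)x_3(\xi_3)$ commutes with $X_5$.
Thus $x_1(\xi_1)$ centralises $L_5$. It also centralises $L_4$, so it is central.

\item@ Suppose that $(i,j)=(1,5)$. The trivial element $[u,x_6(1)]$ is a product
in $X_2X_3X_4X_5$ with last factor $x_5(\pm\xi_1)$. By induction this factor is
central, and so is $x_1(\xi_1)$.

\smallskip
Admissibility follows by applying these assertions to \eqref{C2} and \eqref{G2},
with one of the two arguments central.
\end{proof}

\begin{Lem}\label{zero}
Let $\rho=(P,Q)$ be an admissible pair. Then $E^0(R,\rho)=E(R,\rho)\cap\ker\sgn$,
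and this group is generated by the first two families of Theorem~\ref{T1}.
If $\Phi=\C_2,\G_2$, then moreover

{\rm(a)} $E(R,\rho)=E^0(R,\rho)X_\g(Q)$ for any short root $\g$;

{\rm(b)} for any root $\b$, the group $E(R,\rho)$ is generated by
$E(R,\rho\cap\fv)$ and the subgroups $X_\a(Q)$, $\a\ne\pm\b$.
\end{Lem}
\begin{proof}
Modulo $E^0(R,\rho)$ the root elements of level $\rho$ are central. If $\a$ lies
in a closed subsystem $\A_2$, it follows that $X_\a(\rho_\a)$ is trivial. For
$\B_l$ and $\C_l$, $l\ge3$, the first formula in \eqref{C2}, with $\xi=1$ or
$\eta=1$, then kills the root elements of the other length. By Lemma~\ref{STV}
this settles all types except $\C_2$ and $\G_2$.

In $\C_2$ we have, with the same signs in both relations,
$$ x_1(\pm t\xi)x_2(\pm t\xi^2)\equiv e,\qquad x_1(\pm\zeta)x_2(\pm\zeta)\equiv e
\qquad(\xi\in P,\ \zeta\in Q,\ t\in R). $$
Taking $\zeta=t\xi^2$ gives $x_1(t(\xi^2-\xi))\equiv e$. In $\G_2$ we have
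$x_1(\pm t\xi)x_3(\pm t\xi^2)\equiv e$. By (F1), after replacing $\xi$ by $-\xi$
if necessary, this gives the same conclusion. By Lemma~\ref{bool}, in both cases
$E(R,\rho\cap\fv)\le E^0(R,\rho)$. Signs are now irrelevant, and
$x_\a(\xi)\equiv x_\g(\xi)\equiv x_\g(\xi^p)$ for exceptional $\a$ and
$\xi\in\rho_\a$. This proves (a) and the description of $E^0(R,\rho)$ as a kernel.

Let $S\le E^0(R,\rho)$ be generated by the two families. It contains
$E(R,\rho\cap\fv)$ by Lemma~\ref{STV}, and we now calculate modulo this subgroup.
A root element of level $\rho$ depends only on the class of its parameter in
$R/\fv$. The images of $P$ and $Q$ in $R/\fv$ coincide. For $\epsilon\in Q$ let
$G_\epsilon$ be generated by the elements $x_\a(\epsilon)$, which we call letters;
their squares are trivial. By (F3), the letters with $\a\ne\pm\b$ already generate
$G_\epsilon$. Hence $x_\b(t)$ centralises $G_\epsilon$ when $t\epsilon\in\fv$, and
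in general acts on $G_\epsilon$ as $x_\b(t^2\epsilon)$ does. Thus the $G_\epsilon$
generate a normal subgroup, which must be $E(R,\rho)$. This proves (b).

Any element of $E(R,\rho)$ therefore lies in a commuting product
$G_{\epsilon_1}\cdots G_{\epsilon_n}$, where the $\epsilon_k$ are nonzero and
pairwise orthogonal modulo $\fv$. If its sign is zero, each factor is a word with
an even number of exceptional letters. Such words are generated by the elements
$ss'$, $l$ and $sls$, where $s,s'$ are exceptional letters and $l$ is a
non-exceptional one. Choosing $s'$ that commutes with $l$, we get
$sls=(ss')l(s's)$. So all these words lie in $S$.
\end{proof}

\begin{Lem}\label{level}
Let $\s,\tau$ be admissible, $\rho=\s\circ\tau$ and $M=[E(\s),E(\tau)]$. Then
$E^0(R,\rho)$ is the normal closure of the commutators
\begin{equation}\label{nonopp}
[x_\a(\xi),x_\b(\zeta)],\qquad \b\ne-\a,\quad\xi\in\s_\a,\quad\zeta\in\tau_\b.
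\end{equation}
Moreover $E(R,\rho)\le M\,E(\rho)$, and $E(\rho)\le M$ if $\Phi\ne\C_2,\G_2$.
\end{Lem}
\begin{proof}
It follows from the definitions that $\rho$ is admissible and contained in
$\s\cap\tau$. Inspection of the Chevalley formula shows that all factors of the
commutators \eqref{nonopp} have level $\rho$, and that the parameters of the
factors at a given root $\g$ span $\rho_\g$ additively. (For short roots of $\G_2$
one obtains $2ac$ and $(3a)c$, hence $ac$.) By Lemma~\ref{zero}, the normal closure
$N$ of the elements \eqref{nonopp} lies in $E^0(R,\rho)$.

For $\C_2$ and $\G_2$, Lemma~\ref{extr} shows that $E(\rho)$ is central modulo $N$,
so $N=E^0(R,\rho)$. In the other types, the commutators \eqref{nonopp} with a single
factor give the long root elements with parameters in $pAC$. They also give all
long root elements of level $\rho$ if $\Phi\ne\C_l$, and all short ones if
$\Phi\ne\B_l$. The first formula in \eqref{C2} gives the rest. Hence
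$E(\rho)\le M\cap N$.

The product $M\,E(\rho)$ is a group, since $E(\rho)\le E(\s)$ normalises $M$.
Let $x_\g(\theta)$ be a factor of a commutator \eqref{nonopp}, and conjugate the
Chevalley formula by $x_{-\g}(\eta)$. As $\a,\b\ne\g$, the commutator stays in $M$.
The other factors stay in $E(\rho)$. Hence $z_\g(\theta,\eta)\in M\,E(\rho)$. Since
$z_\g(\theta,\eta)$ is additive in $\theta$, Lemma~\ref{STV} finishes the proof.
\end{proof}

\begin{Lem}\label{sign}
Let $\Phi=\C_2,\G_2$ and let $\tau=(C,D)$ be admissible. Let $F$ be the normal
closure of a set of elements, each of which commutes modulo $[F,E^0(R,\tau)]$ with
$X_\g(D)$ for some short root $\g$. Then $[F,E(R,\tau)]=[F,E^0(R,\tau)]$.
\end{Lem}
\begin{proof}
By Lemma~\ref{zero}(a), these elements centralise $E(R,\tau)$ modulo
$[F,E^0(R,\tau)]$. The centraliser of a normal subgroup is normal.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

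Put $N=E^0(R,\rho)$, and let $Y$ be generated by all $y_\a(\xi,\zeta)$ with
$\a\in\Phi$, $\xi\in\s_\a$, $\zeta\in\tau_\a$. In the first three steps
$H=E(R,\s)$ and $K=E(R,\tau)$. By Lemma~\ref{level}, $NY\le[H,K]$.

For linearly independent roots $\a,\b$, let $U_{\a\b}$ be generated by the root
subgroups $X_{i\a+j\b}$, $i\in\Z$, $j>0$. Let $U_{\a\b}(\s)$ be generated by their
elements of level $\s$. Both groups are normalised by $L_\a$, and
$[x_{\pm\a}(\xi),U_{\a\b}]\le U_{\a\b}(\s)$ for $\xi\in\s_\a$.

\smallskip\noindent
{\bf Step 1.} {\it The group $Y$ is central modulo $N$.}
Let $x=x_\a(\xi)$ and $x'=x_{-\a}(\zeta)$ have levels $\s$ and $\tau$, and let
$u\in X_\b$, $\b\ne\pm\a$. Then ${}^xu=u_1u$ and ${}^{x'}u=u_2u$, where
$u_1\in U_{\a\b}(\s)$ and $u_2\in U_{\a\b}(\tau)$. By Lemma~\ref{level}, modulo $N$
the element $u_1$ commutes with $x'$ and $u_2$, and $u_2$ commutes with $x$. Hence
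$$ {}^{x'x}u\equiv u_1u_2u\equiv u_2u_1u\equiv{}^{xx'}u. $$
So $y_\a(-\xi,-\zeta)=(x'x)^{-1}xx'$ commutes with $u$ modulo $N$. Now apply (F2).

\smallskip\noindent
{\bf Step 2.} {\it One has $[H,K]=NY$.}
By Step 1 the subgroup $NY$ is normal, and we calculate modulo it. Then $E(\s)$
commutes with $E(\tau)$. By Lemma~\ref{STV} it suffices to show that an element
$x=x_\a(\xi)$ of level $\s$ commutes with $z_\b(\zeta,\eta)$, $\zeta\in\tau_\b$.
Note that $x$ commutes with ${}^uE(\tau)$ whenever ${}^{u^{-1}}x\in E(\s)$. If
$\b\ne\a$, take $u=x_{-\b}(\eta)$.

If $\b=\a$, choose $\mu,\nu$ as in (F3). Then
$x_\a(\zeta)=v_1[x_\mu(1),x_\nu(\pm\zeta)]v_2$, where $v_1,v_2$ are products of root
elements of level $\tau$ with roots different from $\pm\a$. Conjugation by
$x_{-\a}(\eta)$ gives
$$ z_\a(\zeta,\eta)\in E(\tau)\,[u,v]\,E(\tau),\qquad u\in U_{\a\mu},\quad
v\in E(\tau). $$
Since ${}^{u^{-1}}x\in U_{\a\mu}(\s)x\subseteq E(\s)$, the element $x$ commutes
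with $[u,v]$.

\smallskip\noindent
{\bf Step 3.} {\it The choice of roots.}
Modulo $N$ the commutator is now a pairing on $H\times K$ that satisfies
\eqref{pair} and vanishes on non-opposite root elements. By (F1), one root of each
length suffices to generate $Y$ modulo $N$. Let $\d$ be long and $\mu$ short, with
$\g=\d+\mu$ a root. For $b\in B$, $c\in C$, $t\in R$ we have
$$ [{}^{x_\mu(t)}x_\d(b),x_{-\g}(c)]\equiv[x_\d(b),{}^{x_\mu(-t)}x_{-\g}(c)]. $$
Expanding both sides gives the first of the following congruences. The second is
symmetric to it:
\begin{equation}\label{symb}
y_\g(bt,c)\equiv y_\d(b,\pm ptc),\qquad y_\g(a,td)\equiv y_\d(\pm pta,d)\pmod N,
\end{equation}
where $a\in A$, $d\in D$. So the short root is redundant if $A=BR$ or $C=DR$.
With Lemma~\ref{zero}, this proves the theorem for $H=E(R,\s)$, $K=E(R,\tau)$.

\smallskip\noindent
{\bf Step 4.} {\it The commutator depends only on the levels.}
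We may assume that $\Phi=\C_2,\G_2$. Put $H^0=E^0(R,\s)$ and $K^0=E^0(R,\tau)$.
Every root element commutes with some short root subgroup, so Lemma~\ref{sign}
gives $[E(R,\s),E(R,\tau)]=[E(R,\s),K^0]$. It remains to apply that lemma to
$F=K^0$ and the pair $\s$.

Since $\tau\circ(R,R)=\tau$, Lemma~\ref{level} provides normal generators of $K^0$.
In $\C_2$ each of them lies in some $X_iX_{i+1}$, and so commutes with a short root
subgroup. In $\G_2$, by \eqref{G2} and Lemma~\ref{zero}, we can take long root
elements and products $x_i(c)x_{i+2}(c')$ with $i$ odd and $c,c'\in C$. For $b\in B$,
$$ [x_i(b),x_i(c)x_{i+2}(c')]=x_{i+1}(\pm3bc')=[x_{i-1}(b),x_{i+3}(\pm3c')]
\in[H^0,K^0]. $$
In both cases Lemma~\ref{sign} yields $[E(R,\s),K^0]=[H^0,K^0]$. \qed

\section{Proof of Theorem~\ref{T2} and a corollary}

Put $M=[E(\s),E(\tau)]$ and $\widetilde M=M\,E(\rho)$. By Lemma~\ref{level} and
Theorem~\ref{T1} we have $\widetilde M=E(R,\rho)Y$, and by Lemma~\ref{zero}
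$$ [E(R,\s),E(R,\tau)]=\widetilde M\cap\ker\sgn. $$
Since $\rho\subseteq\s\cap\tau$, the group $\widetilde M/M$ is abelian. It is
generated by the root elements of level $\rho$. If $\Phi\ne\C_2,\G_2$, it is
trivial by Lemma~\ref{level}.

\subsection{Type $\G_2$}
By \eqref{G2}, the group $M$ contains the long root elements of level $\rho$, and
hence the short ones with parameters in $2AC$. Apply \eqref{G2} to $x_0(3c)$ and
$x_5(a)$. For any short roots $\g,\g'$ at angle $\pi/3$ this gives
$x_\g(ac)\equiv x_{\g'}(a^2c)$ modulo $M$. Repeated use of this relation yields
\begin{gather*}
x_\g(ac)\equiv x_{\g'}(a^2c)\equiv x_\g(a^4c),\\
x_{\g'}(ac)\equiv x_\g(a^2c)\equiv x_{\g'}(a^3c)\equiv x_\g(a^4c).
\end{gather*}
So the class of $x_\g(ac)$ does not depend on $\g$ and equals that of $x_\g(a^2c)$.
By symmetry it equals that of $x_\g(ac^2)$. Hence $x_\g(t\xi)\equiv x_\g(t\xi^2)$
for all $\xi\in AC$ and $t\in R$. By Lemma~\ref{bool}, $X_\g(P\cap\fv)\le M$. As
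$\widetilde M=MX_\g(P)$, we obtain $\widetilde M\cap\ker\sgn=M$.

\subsection{A congruence subgroup}
Let $\Phi=\C_l$, $l\ge2$. Let $\mathbf e_j$, $j=\pm1,\dots,\pm l$, be the standard
symplectic base. Put $q(v)=\sum_{j>0}v_jv_{-j}$ and $q_j(g)=q(g\mathbf e_j)$.
Let $\mathcal G$ consist of all $g\in\Sp(2l,R)$ such that $g\equiv e$ modulo $AC$,
$g$ is scalar modulo $P$, and $q_j(g)\in Q$ for all $j$.

\begin{Lem}\label{bak}
The set $\mathcal G$ is a normal subgroup of $\Sp(2l,R)$ containing $\widetilde M$.
\end{Lem}
\begin{proof}
The polar form of $q$ differs from the symplectic form by twice a bilinear form.
So if $f\in\Sp(2l,R)$ is congruent to $e$ modulo an ideal $\mathfrak i$, then
$$ q(fv)-q(v)=\sum_kv_k^2q_k(f)+2\sum_{j<k}\theta_{jk}v_jv_k,\qquad
\theta_{jk}\in\mathfrak i. $$
For $g\in\mathcal G$ and $f,h\in\Sp(2l,R)$ it follows that, modulo $2AC$,
\begin{equation}\label{q}
\begin{aligned}
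q_j(gh)&\equiv q_j(h)+\sum_kh_{kj}^2q_k(g),\\
q_j(fgf^{-1})&\equiv\sum_kv_k^2q_k(g)+\sum_kw_k^2q_k(f),
\end{aligned}
\end{equation}
where $v=f^{-1}\mathbf e_j$ and $w=gv-v$. Here $w_k\in AC$, so $w_k^2R\subseteq Q$.
Thus $\mathcal G$ is a normal subgroup. It clearly contains $E(\rho)$.

The element $y_\a(\xi,\zeta)$ is the image of
\begin{equation}\label{y}
\begin{pmatrix}1+\xi\zeta+\xi^2\zeta^2&-\xi^2\zeta\\
\xi\zeta^2&1-\xi\zeta\end{pmatrix}
\end{equation}
under the homomorphism $\SL(2,R)\to\Sp(2l,R)$ attached to $\a$. If $\a$ is short,
all $q_j$ vanish on it. Modulo $P$ it is $(1+\xi\zeta)e$ for $l=2$, and $e$ for
$l\ge3$. If $\a$ is long, it is congruent to $e$ modulo $P$, and the nonzero $q_j$
are the products of the entries in a column of \eqref{y}, which lie in $Q$. Hence
$Y\le\mathcal G$.
\end{proof}

\subsection{Type $\C_2$}
Put $\Theta=(P\oplus Q)/\Lambda$. Replacing $a$ by $-a$ and $c$ by $-c$ shows that
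$2\Theta=0$. The same substitutions in \eqref{C2} show that $\widetilde M/M$ has
exponent dividing $2$. For even $i$ we have, modulo $M$,
$$ x_{i\pm1}(ad)\equiv x_i(a^2d),\qquad x_{i\pm1}(bc)\equiv x_i(bc^2),\qquad
x_i(2ac)\equiv e. $$
Therefore $(\xi,\zeta)\mapsto x_1(\xi)x_2(\zeta)$ defines an epimorphism
$\Theta\to\widetilde M/M$. The sign of this element is $\xi+\zeta$, so it remains
to prove injectivity.

The rule $t(\xi,\zeta)=(t\xi,t^2\zeta)$ makes $\Theta$ an $R$-module. Each element
of $\Theta$ has the form $(\xi,0)$. In $\Theta$ we have
$(t^2ad,0)=(0,t^2a^2d)=(tad,0)$, and similarly for $bc$. Thus $\fv\Theta=0$, and
$\Theta$ embeds in the product of its localisations $\Theta/\fm\Theta$ at the
maximal ideals $\fm\supseteq\fv$. Fix such an $\fm$; then $R/\fm=\FF$. Suppose that
$x_1(\xi)\in M$ with $\xi\in P$. We must show that $(\xi,0)\in\fm\Theta$.

\item@ Let $A,C\not\subseteq\fm$. Then $P+\fm=R$. Since $\sgn x_1(\xi)=0$, we have
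$\xi\in P\cap\fm=\fm P$.

\item@ Let $A\subseteq\fm$ and $c_0\in C\setminus\fm$. Modulo $\fm\Theta$,
$$ (ad,0)\equiv(0,a^2d)\equiv(0,a^2d\cdot c_0^2)\equiv(a^2d\cdot c_0,0)\equiv0, $$
since $a^2d\in B$ and $a^2dc_0\in\fm P$. Also $(bc,0)\equiv(bc\cdot c_0^2,0)$, which
is of the form just considered. So $\Theta=\fm\Theta$. The case $C\subseteq\fm$,
$A\not\subseteq\fm$ is symmetric.

\item@ Let $A+C\subseteq\fm$. Define $\chi:\mathcal G\to\Theta/\fm\Theta$ by
$$ \chi(g)=\Big(g_{12}+g_{21}+g_{1,-2}+g_{-2,1},\ \sum_jq_j(g)\Big). $$
We claim that $\chi$ is a homomorphism, invariant under conjugation by any
$f\equiv e$ modulo $\fm$. An element of $\mathcal G$ is scalar modulo $P$ and
trivial modulo $\fm$. So its off-diagonal entries modulo $\fm P$ are additive and
invariant under $f$. For the second component use \eqref{q}. The class of
$(0,t^2\zeta)$ depends only on $t$ modulo $\fm$. The terms $w_k^2q_k(f)$ disappear,
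because $q_k(f)\in\fm$ and $(0,a^2c^2t)=(ac^2t,0)\in\fm\Theta$ for $t\in\fm$.
This proves the claim.

The map $\chi$ sends a root element of level $\rho$ with parameter $\theta$ to
$(\theta,0)$ if the root is short, and to $(0,\theta)$ if it is long. By the
definition of $\Lambda$, it kills the commutators \eqref{nonopp}. By \eqref{y}, for
short and for long $\a$ respectively, $\chi(y_\a(\xi',\zeta'))$ equals
$$ (\xi'^2\zeta'+\xi'\zeta'^2,0)=2(0,\xi'^2\zeta'^2)=0,\qquad
(0,\xi'^2\zeta'+\xi'\zeta'^2)=2(\xi'\zeta',0)=0. $$
In the long case each omitted monomial has the form $t^2\theta$ with $t\in\fm$,
$\theta\in Q$. The group $M$ is generated by the conjugates of these two kinds of
commutators under $\langle E(\s),E(\tau)\rangle$. Hence $\chi(M)=0$, and
$(\xi,0)=\chi(x_1(\xi))=0$ in $\Theta/\fm\Theta$.

\smallskip
This proves injectivity. The first two cases use only that $\xi\in\fv$, so
$\Delta(\s,\tau)=0$ if $A+C+\fv=R$. Finally, let $R=\Z[i]$, $\varpi=1+i$ and
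$\s=\tau=\varpi R$. Then $\fv=\varpi R$, $P=\varpi^2R$ and $Q=\varpi^3R$. So
$\Delta(\s,\tau)=\Theta$ is a quotient of $P/\fv P=\FF$. It is nonzero, since the
map $(\varpi^2\xi,\varpi^3\zeta)\mapsto\xi+\zeta\bmod\varpi$ kills $\Lambda$. \qed

\smallskip
We can now say exactly when the generating set of \cite[Theorem 3]{HVZ} is correct.

\begin{Cor}
Let $I,J$ be ideals. The group $[E(R,I),E(R,J)]$ is generated by the elements
$[x_\a(\xi),z_\a(\zeta,\eta)]$, $y_\a(\xi,\zeta)$ and $z_\a(\xi\zeta,\eta)$, where
$\a\in\Phi$, $\xi\in I$, $\zeta\in J$, $\eta\in R$, if and only if both of the
following conditions hold:
\item@ $IJ\subseteq\fv$ when $\Phi=\C_2,\G_2$;
\item@ $IJ=2IJ+I^\square J+IJ^\square$ when $\Phi=\C_l$, $l\ge2$.
\end{Cor}
\begin{proof}
Under these conditions $E^0(R,I\circ J)=E(R,IJ)$, and Theorem~\ref{T1} applies.
Conversely, the commutator subgroup lies in $\ker\sgn$, and for $\C_l$ also in
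$\mathcal G$. If it contains all $x_\a(\xi\zeta)$, both conditions follow.
\end{proof}

\section{Proofs of Theorems~\ref{T3} and \ref{T4}}

For $\G_2$, Theorem~\ref{T4} follows from Lemma~\ref{extr} with $\s=\lambda(H)$.
From now on $\Phi=\C_2$. The elements $\pi_i(a)$ are additive in $a$. For an ideal
$\mathfrak i$, let $\Pi(\mathfrak i)$ be the normal closure of all $\pi_i(a)$,
$a\in\mathfrak i$.

\subsection{Twisted root elements}
Up to central factors, the $\pi_i(a)$ behave like short root elements.

\begin{Lem}\label{twist}
Let $\lambda=(\fa,\fb)$ be admissible, and let $a,t\in R$ satisfy $2at\in\fa$ and
$2a(t^2-t)R+(a^2+2a)tR\subseteq\fb$. Then in $E/E^0(R,\lambda)$ the element $x_j(t)$
commutes with $\pi_i(a)$ for $|i-j|\le2$, and $[x_{i\pm3}(t),\pi_i(a)]$ equals
$\pi_{i\pm2}(at)$ times a central element.
\end{Lem}
\begin{proof}
Root elements of level $\lambda$ are central in this quotient, and those of level
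$\lambda\cap\fv$ are trivial. The ideal $\mathfrak n=4atR+2a(t^2-t)R+2a^2tR$ lies in
$\fb\cap\fv$. By symmetry let $i=1$. The first claim follows from
\begin{equation}\label{x3}
[x_3(t),\pi_1(a)]=x_1(\pm2at)x_2(\pm2at^2\pm2at).
\end{equation}
Next,
$$ [x_4(t),\pi_1(a)]=[x_4(t),x_0(2a)]\cdot
{}^{x_0(2a)}\big(x_3(\pm at)x_2(\pm a^2t)\big). $$
Up to central factors this is $h\,\pi_3(at)$, where
$h=[x_4(t),x_0(2a)]x_4(-2at)\in L_0$. With $b=2a$, the corresponding matrix in
$\SL(2,R)$ is
$$ \begin{pmatrix}1-bt&b^2t\\-bt^2&1+bt+b^2t^2\end{pmatrix}
\begin{pmatrix}1&0\\-bt&1\end{pmatrix}. $$
It is congruent to $e$ modulo $2at$, and its off-diagonal entries lie in
$\mathfrak n$. Hence
$$ {}^hx_1(r)=x_1(h_{11}r)x_3(\pm h_{21}r)x_2(\pm h_{11}h_{21}r^2)\equiv x_1(r). $$
In the same way $h$ centralises $X_3$. It also centralises $L_2$, and hence $X_5$
and $X_7$. By (F2) it is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4} for $\C_2$]
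Calculate in $E/H$. Let $\lambda(H)=(\fa,B)$, so that $E^0(R,\lambda(H))\le H$. Let
$A\supseteq\fa$ be the additive group of all $a$ such that $\pi_1(a)$ is central.

Fix $a\in A$. By \eqref{x3} and Lemma~\ref{extr}, $2a\in\fa$, so $4aR\subseteq B$.
Since $\pi_1(a)$ commutes with $x_4(t)$, the element
$$ z=[x_4(t),x_1(a)]=x_3(\pm at)x_2(\pm a^2t) $$
lies in the image of $L_0$, and therefore commutes with $L_2$. It commutes with
$X_3$, and hence with $X_5={}^{w_2}X_3$. But
$$ [z,x_5(r)]=x_3(\pm a^2tr)x_4(\pm a^2tr^2\pm2atr). $$
By Lemma~\ref{extr}, $t(a^2r^2+2ar)\in B$ for all $t,r$. So $B$ contains
$(a^2+2a)R$ and $2a(r^2-r)R$. By Lemma~\ref{twist}, $\pi_3(at)$ is central. The
signs in (F1) are irrelevant here, so all $\pi_i(at)$ are central. Thus $\s=(A,B)$
is a radix, and $E^0(R,\s)\le H$.

Now let $u=x_0(\xi_0)x_1(\xi_1)x_2(\xi_2)x_3(\xi_3)\in H\cap U$. Commutation with
$x_0(1)$ gives $\xi_3\in\fa$, by Lemma~\ref{extr}. So the product of the first three
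factors is central. Its commutators with $x_3(1)$ and $x_7(1)$ give
$\xi_0,\xi_2\in\fa$ and $\xi_0\pm2\xi_1,\ \xi_2\pm2\xi_1\in B$. Hence
$4\xi_1\in B$, and this product lies in $\pi_1(\xi_1)X_0(B)X_2(B)$. Consequently
$\xi_1\in A$ and $u\in E(R,\s)$. Therefore $H\le E(R,\s)$.
\end{proof}

\subsection{Arithmetic of radices}
For a radix $\s=(A,B)$ let $I\subseteq B$ be the ideal generated by all $a^2+2a$,
$a\in A$. Substituting $ta$ and $a+a'$ for $a$, we get $2\fv A+2A^2\subseteq I$.
Also $2BR\subseteq B$, since $2t=(t+1)^2-t^2-1$. It follows that $\s^-$ and $\s^+$
are admissible; we write $\s^-=(A^-,B)$. Since $a\equiv a^2+2a$ modulo $\fv$, we
have $A=A_0+I$ and $B=B_0+I$. Hence
\begin{equation}\label{dec}
E(R,\s)=E(R,\s^-)\Pi(A_0),\qquad \Pi(A_0)\le E(R,\s^+),
\end{equation}
and $E(R,\s^-)=E(R,\s^-\cap\fv)E(R,I)$ with $\s^-\cap\fv\subseteq\s^+$. The symbols
$J$ and $C^-$ have the same meaning for $\tau=(C,D)$.

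\begin{Lem}\label{prod}
The pair $\rho=(P,Q)$ of Theorem~\ref{T3} is a radix. The admissible pair
$\lambda=\s^-\circ\tau^-+\s^+\circ\tau^+$ has the form $(P',Q)$, where
$P=P'+A_0J+IC_0$.
\end{Lem}
\begin{proof}
Polarising the generators of $Q$, we see that $Q$ contains the ideal
$\fq=2(A_0C_0+A^2D+BC^2)$. Since $A=A_0+A^2$, this ideal contains $2\fv AD$ and
$2AD_0$, and symmetrically $2\fv BC$ and $2B_0C$. Writing $b=(b-b^2)+b^2$ gives
$2BD\subseteq\fq$. Hence $2A^-C^-\subseteq\fq$. From $C=C_0+J$ we get
$4AC\subseteq\fq$, and so $2P^2\subseteq\fq$.

Thus $\xi^2+2\xi$ is additive in $\xi\in P$ modulo $\fq$, and it suffices to check
$(\xi^2+2\xi)R\subseteq Q$ for $\xi=ad$, $bc$, $2ac$. The last case is clear. The
first two follow from
$$ (a^2d^2+2ad)t=(a^2+2a)d^2t+2at(d-d^2),\qquad d^2t\in D,\quad d-d^2\in D_0, $$
and its mirror image. The other axioms of a radix are clear.

The second component of $\lambda$ is
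$$ Q'=2A^-C^-+(A^-)^\square D+B(C^-)^\square+2A_0C_0+A_0^\square D_0+B_0C_0^\square. $$
If $a\in A^-$ or $d\in D_0$, then $2ad\in\fq$, so $a^2d\in Q$. By symmetry
$Q'\subseteq Q$. Conversely, write $d=d^2+d_0$ and $a=a_0+k$, where $d_0\in D_0$,
$a_0\in A_0$, $k\in I$. Then
$$ (a^2+2a)d=(a^2+2a)d^2+(a_0^2+2a_0)d_0+\big(k^2+2k(1+a_0)\big)d_0\in Q'. $$
By symmetry $Q\subseteq Q'$. Finally, $P'=A^-D+BC^-+A_0D_0+B_0C_0+2A_0C_0$. The
formula for $P$ follows from $AD\subseteq ID+A_0D_0+A_0J$, its mirror image, and
$2AC\subseteq2A_0C_0+A_0J+BC$.
\end{proof}

\begin{Lem}\label{gen}
For any radix $\s$, the group $E^0(R,\s)$ is generated by $E^0(R,\s^-)$ and the
commutators $[x_j(t),\pi_i(a)]$, where $a\in A_0$, $t\in R$.
\end{Lem}
\begin{proof}
Let $S$ be the subgroup they generate, and put $\Pi=\Pi(A_0)$. Calculate modulo
$E^0(R,\s^-)$. By \eqref{dec} we must show that $S=[\Pi,E]$.

Since $\s^+\circ\s^+\subseteq\s^-$, Theorem~\ref{T1} shows that the commutator
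subgroup of $E(R,\s^+)$ is central. It is generated by $y_1(a,a')$ and $y_0(b,b')$,
where $a,a'\in A_0$ and $b,b'\in B_0+2A_0$. The latter elements are trivial: for
$b\in B_0$ the element $x_0(b)$ is trivial, and $y_0(2a,b')\equiv y_1(a,\pm b')$
by \eqref{symb}, while $x_5(b')$ is trivial. Further,
$y_1(a,a')\equiv[\pi_1(a),x_5(a')]\in S$. So we may factor out $[\Pi,\Pi]$ and treat
$\Pi$ as an $E$-module, written additively.

Put $\partial_j^t=x_j(t)-1$. By Lemma~\ref{twist}, $\partial_j^t\pi_i(a)=0$ for
$|i-j|\le2$, and $\partial^t_{i\pm3}\pi_i(a)$ differs from $\pi_{i\pm2}(at)$ by an
$E$-invariant element. Let $S_0$ be spanned by all $\partial^t_{i\pm3}\pi_i(a)$.
Then $\partial_j^tS_0\subseteq S$ for all $j$. For odd $i$, let $S_i$ be spanned by
$S_0$ and all $\partial^t_{i+4}\pi_i(a)$. Thus $S=S_1+S_3+S_5+S_7$.

Let $T$ be spanned by all $(v-1)\pi_1(a)$, where $v$ runs over the abelian group
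$V=X_4X_5X_6$. The elements $\partial^t_6\partial^r_4\pi_1(a)$ lie in $S_0$, while
$\partial^t_5\partial^r_4\pi_1(a)=\partial^t_5\partial^r_6\pi_1(a)=0$. Hence
$S_1=S_0+T$. The group $T$ is invariant under $V$. It is also invariant under $X_3$
and $X_7$, which normalise $V$ and fix $\pi_1(a)$. Therefore
$$ \partial_7^t\pi_3(a)=\partial_7^t\partial_4^1\pi_1(a)\in T, $$
so that $S_3\subseteq S_1$. By symmetry all four $S_i$ equal $S$. Now $S=S_0+T$ is
invariant under $X_3,\dots,X_7$, and by symmetry under $E$. Since $E$ fixes the
generators $\pi_i(a)$ modulo $S$, we get $S=[\Pi,E]$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Put $H=E(R,\s)$, $H^0=E^0(R,\s)$ and $H^\pm=E(R,\s^\pm)$, and similarly for $K$ and
$\tau$. Let $\Gamma=[H^0,K^0]$. We shall prove that $[H,K]=\Gamma$ and compute this
group, which covers all subgroups of levels $\s,\tau$. By Theorem~\ref{T1},
$[H^-,K^-]\le\Gamma$.

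\smallskip\noindent
{\bf Step 1.} {\it One has $E(R,2A_0C_0)\le\Gamma$.}
First let $a,c$ be indeterminates over $\Z$. The elements $g=[x_4(1),\pi_1(a)]$ and
$g'=[x_0(1),\pi_3(c)]$ lie in $L_0\ltimes X_1X_2X_3$. So we can write, uniquely,
$$ [g,g']=\ell v,\qquad \ell\in L_0,\quad v=x_1(v_1)x_2(v_2)x_3(v_3). $$
This commutator is trivial modulo $a$ and modulo $c$. It is also trivial modulo
$2$, where $g$ and $g'$ lie in the abelian group $X_1X_2X_3$. Hence
$v_1,v_2,v_3\in2ac\,\Z[a,c]$. Modulo $(a^2,c^2)$ we have $g\in L_0x_3(\pm a)$ and
$g'\in L_0x_1(\pm c)$. Writing $g=e+aX$ and $g'=e+cX'$, we get
$[g,g']=e+ac(XX'-X'X)$. The component of this Lie bracket at the root number $2$
is $\pm2$. Thus $v_2=\pm2ac(1+\theta)$ with $\theta\in(a,c)$.

Now specialise to $a\in A_0$, $c\in C_0$, and calculate modulo $\Gamma$. Let
$\lambda(\Gamma)=(\fa,\fb)$. We have $g\in H^0$ and $g'\in K^0$, so $v=\ell^{-1}$.
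The centraliser of $L_2$ therefore contains $v$, as well as $L_0$. It contains
$[v,x_4(\pm1)]=x_3(\pm v_1)x_2(\pm v_1^2)$ and its conjugate by $w_0$. Hence it
contains $x_1(-v_1)x_2(\pm v_1^2)$, and similarly $x_3(-v_3)x_2(\pm v_3^2)$. So it
contains $x_2(v_2\pm v_1^2\pm v_3^2)$. This element commutes with
$X_0,\dots,X_4$ and $L_2$, and is therefore central. We conclude that
$$ 2ac(1+\theta')\in\fb\qquad\text{for some }\theta'\in aR+cR\subseteq\fv. $$
On the other hand, $\fb\supseteq2A^-C^-\supseteq2\fv^2AC$, because
$[H^-,K^-]\le\Gamma$. Replacing $a$ by $ma$, $m\in\fv$, we get
$2\fv A_0C_0\subseteq\fb$. Returning to $a$, we get $2A_0C_0\subseteq\fb$. The claim
follows from Lemmas~\ref{extr} and~\ref{zero}.

\smallskip\noindent
{\bf Step 2.} {\it One has $[H^+,K^+]\le\Gamma$.}
Calculate modulo $\Gamma$. Put $F_1=E(R,2A_0)$ and $F_2=E(R,2C_0)$. By Step 1 and
Theorem~\ref{T1}, the group $[F_1,K^+]$ is central and is generated by the elements
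$y_0(2a,d)$, where $a\in A_0$, $d\in D_0+2C_0$. Similarly $[H^+,F_2]$ is central.

Let $H_1\le H\cap H^+$ be the normal closure of $X_0(B_0)$ and $\Pi(A_0)$. Then
$H^+=H_1F_1$. By Lemma~\ref{zero}, $H^+=[H^+,E]=[H_1,E]F_1$, so
$H^+=(H^0\cap H^+)F_1$. Similarly $K^+=(K^0\cap K^+)F_2$. Hence
$$ [H^+,K^+]\le\Gamma\,[F_1,K^+][H^+,F_2]. $$
In particular $[H^+,K^+]$ is central. Its subgroup
$E(R,\s^+\circ\tau^+)=E^0(R,\s^+\circ\tau^+)$ is then trivial. So \eqref{pair} and
\eqref{symb} hold for the pairing on $H^+\times K^+$, and it vanishes on
non-opposite root elements.

The group $K_2=E(R,\tau^-\cap\fv)$ lies in $K^0\cap K^+$ and equals $[K_2,E]$. It
commutes with $[H_1,E]\le H^0$. By \eqref{pair} it commutes with $H_1$. As
$x_5(d)\in K_2$, we obtain
$$ y_0(2a,d)\equiv y_1(a,\pm d)\equiv[\pi_1(a),x_5(\pm d)]\equiv e. $$
Thus $[F_1,K^+]\le\Gamma$, and by symmetry $[H^+,F_2]\le\Gamma$.

\smallskip\noindent
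{\bf Step 3.} {\it The remaining commutators.}
Put $N=[H^-,K^-][H^+,K^+]$. Then $E^0(R,\lambda)\le N\le\Gamma$, with $\lambda$ as in
Lemma~\ref{prod}. By \eqref{dec} and the decomposition following it,
\begin{equation}\label{HK}
[H,K]=N\cdot[\Pi(A_0),E(R,J)]\cdot[E(R,I),\Pi(C_0)].
\end{equation}
Put $F=E(R,J)$, $F^0=E^0(R,J)$, $F_0=E(R,J\cap\fv)$ and $T=[\Pi(A_0),F]$. Since
$J=J\circ J+J\cap\fv$, Theorem~\ref{T1} gives
\begin{equation}\label{perf}
F^0=[F^0,F^0]F_0.
\end{equation}
By Lemma~\ref{sign}, $T=[\Pi(A_0),F^0]$. Modulo $N$ the group $F_0\le K^+$ commutes
with $\Pi(A_0)$. So \eqref{perf} and the three subgroups lemma give
\begin{equation}\label{Tperf}
T\le[T,F^0]N.
\end{equation}
Since $T\le H^0$ and $F^0\le K^0$, it follows that $T\le\Gamma$. The last factor in
\eqref{HK} is treated symmetrically. Hence $[H,K]=\Gamma$.

We claim that $TN=N'$, where $N'=[\Pi(A_0J),E]N$. Lemma~\ref{twist} applies to
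$\lambda$ and to all $a\in A_0$, $t\in J$. It shows that the elements $\pi_i(at)$
are central modulo $TN$, so $N'\le TN$. It also shows that $[x_j(t),\pi_i(a)]$ is
central modulo $N'$ for $j\ne i+4$. By Lemma~\ref{zero}(b), the group $F$ is
generated by $F_0$ and these $x_j(t)$. So $T$ is central modulo $N'$, and
\eqref{Tperf} gives $T\le N'$. This proves the claim.

By Lemma~\ref{prod}, $E(R,\rho)=E(R,\lambda)\Pi(A_0J+IC_0)$. Now \eqref{HK} becomes
$$ [H,K]=E^0(R,\rho)\,[H^-,K^-]\,[H^+,K^+]. $$
By Theorem~\ref{T1}, the last two factors are central modulo $E^0(R,\rho)$, and
$[H^-,K^-]=[E^0(R,\s^-),E^0(R,\tau^-)]$. By \eqref{perf} we have
$E^0(R,\tau^-)=K_2[F^0,F^0]$, and similarly for $\s^-$. A bimultiplicative pairing
with abelian values kills commutators in each argument. Hence, modulo $E^0(R,\rho)$,
the factor $[H^-,K^-]$ lies in $[H^+,K^+]$. Apply Theorem~\ref{T1} to $[H^+,K^+]$,
and Lemmas~\ref{gen} and~\ref{zero} to $E^0(R,\rho)$. \qed

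\section{Final remarks}

$\bullet$ The elementary subgroup of any Chevalley group of type $\Phi$ is a
quotient of $E$. So the generating sets of Theorems~\ref{T1} and~\ref{T3} are valid
for all forms of the group.

\item@ Unlike the case of ideals, the short root in Theorem~\ref{T1} cannot always
be omitted. Take $\Phi=\B_l$, $R=\FF[s,t]/(s^2,t^2)$, $\s=(sR,0)$ and $\tau=(tR,0)$.
Then $\s\circ\tau=0$ and the long elements $y_\a$ are trivial. But for short $\g$,
the element $y_\g(s,t)$ is nontrivial by \eqref{y}.

\item@ By Theorem~\ref{T1}, $[E(R,\s),E(R,\tau)]$ is always the normal closure of
$[E(\s),E(\tau)]$. Thus the latter group is normal in $E$ exactly when $\Phi\ne\C_2$
or $\Delta(\s,\tau)=0$. In particular, the normality asserted in
\cite[Corollary 2]{HVZ} does not extend to $\Sp(4,\Z[i])$.

\item@ We have not compared our parametrisation of radices with that of
\cite{CK1}. Theorem~\ref{T4} is what justifies it for the present purpose.

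\item@ Our theorems give generators of the central quotient $[H,K]/E^0(R,\rho)$,
but not all relations among them. The corresponding question is raised for unitary
groups in \cite{VZ3}, and we leave it open.

\begin{Prob}
Compute $[H,K]/E^0(R,\rho)$ for arbitrary admissible pairs and radices, at least
over polynomial rings and rings of algebraic integers.
\end{Prob}

\end{document}
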